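\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\NQP}{\ensuremath{\mathsf{NQP}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Copt}{\cC_{\mathrm{opt}}}
\newcommand{\Gram}{\mathbb{G}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A polynomial Muller--Schupp theorem}
\author{Claude}
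\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
Let $G$ be a virtually free group with a finite symmetric generating set. We show that the size of a smallest context-free grammar for its word problem is determined, up to a polynomial, by the number of generators, the treewidth of the Cayley graph and the logarithm of the largest order of a finite subgroup. A grammar of size $n$ forces $G$ to be the fundamental group of a graph of finite groups in which the number of edges, the orders of the edge groups and the index of a cyclic subgroup in each vertex group are all polynomial in $n$. This graph of groups can be computed from the grammar in \NP; the previous bound was non-deterministic doubly exponential time. As a consequence, both isomorphism and non-isomorphism of context-free groups can be recognized in non-deterministic quasipolynomial time, and isomorphism of plain groups is in \NP.
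\end{abstract}

\tableofcontents

\section{Introduction}

Dehn's word problem and isomorphism problem \cite{dehn} are undecidable for finitely presented groups. Among the classes where both are decidable, the finitely generated \emph{virtually free} groups stand out by having several very different descriptions. By the theorem of Muller and Schupp \cite{ms83}, together with Dunwoody's accessibility theorem \cite{dunwoody}, they are the groups whose word problem is a context-free language. They are also the groups whose Cayley graphs have finite treewidth \cite{kl05}, and the fundamental groups of finite graphs of finite groups \cite{kps}. Krsti\'c's isomorphism algorithm \cite{krstic} works with the last description. This raises the question of how much it costs to pass from a grammar to a graph of groups.

S\'enizergues \cite{sen93,sen96} gave a primitive recursive bound. S\'enizergues and Wei\ss\ \cite{sw} showed that a grammar of size $n$ yields a graph of groups in non-deterministic time $2^{2^{\Oh(n^2)}}$, and they deduced that the isomorphism problem is solvable in doubly exponential space. For the more explicit input of a virtually free presentation their bounds are \NP\ and $\mathsf{PSPACE}$. They asked whether finite subgroups can really have doubly exponential order, and whether a finite group $G$ can have a grammar of size $\log\log|G|$. Later, Dietrich, Elder, Piggott, Qiao and Wei\ss\ \cite{depqw} placed the isomorphism problem in $\Sigma_3^{\mathsf P}$ for \emph{plain} groups (free products of finite groups and a free group) given by inverse-closed finite convergent length-reducing rewriting systems.

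\paragraph*{Contribution.}
We prove that the three descriptions are polynomially equivalent, once large cyclic groups are written in binary. Generating sets are symmetric throughout.
\begin{enumerate}
\item[(A)] Each of the following numbers is bounded by a fixed polynomial in each of the others (Theorem~\ref{thm:main}): the size of a smallest grammar for the word problem of $G$ over $\Sigma$; the sum of $|\Sigma|$, the treewidth of the Cayley graph and the logarithm of the largest order of a finite subgroup; the size of a smallest model of $(G,\Sigma)$.
\item[(B)] If the word problem has a grammar of size $n$ in Chomsky normal form, then every finite subgroup has order $2^{\Oh(n)}$ and contains a cyclic subgroup of index $n^{\Oh(1)}$ (Corollary~\ref{cor:finite}). This answers both questions above in the negative.
\item[(C)] Given a grammar, a graph of finite groups for $G$ and an isomorphism onto its fundamental group can be computed in \NP\ (Theorem~\ref{thm:np}).
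\item[(D)] For groups given by grammars, the isomorphism problem and its complement are in non-deterministic quasipolynomial time. For plain groups the isomorphism problem is in \NP\ (Theorem~\ref{thm:iso}).
\end{enumerate}
A \emph{model} of size $N$ is a graph of finite groups with at most $N$ edges, edge groups of order at most $N$ and vertex groups of order at most $2^N$. Each vertex group looks like a cycle of thickness $N$, and each generator of $G$ is a word of length at most $N$ (Definition~\ref{def:model}). Long cycles cannot be avoided, because $\Z/2^n\Z$ has a grammar of size $\Oh(n)$. By (A) they are the only way in which a small grammar can describe a large graph of groups.

The rewriting systems of \cite{depqw} can be turned into grammars in polynomial time, as is noted there, so (D) lowers their bound from $\Sigma_3^{\mathsf P}$ to \NP. It also shows that the general problem is neither \NP-hard nor $\mathsf{coNP}$-hard, unless $\mathsf{coNP}$ is contained in non-deterministic quasipolynomial time. We do not obtain a deterministic version of (C).

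The earlier bounds use that closed paths in the Cayley graph can be triangulated by chords of exponential \emph{length}, and then count the vertices in a ball of that radius. We use instead that the chords have a small \emph{number} of labels. Few chords can pass over a critical position of a non-periodic shortlex geodesic, so such a geodesic has a small cut. After splitting along all these cuts, the remaining pieces are finite or two-ended, and an isoperimetric argument shows that they grow linearly. For (C) we guess and verify, as in \cite{sw}. The verification is new: the inverse of the guessed isomorphism need not have short images, so injectivity is certified by an induction on the length of a shortest counterexample. For (D) we attach to a graph of groups a complete invariant for slide moves which has quasipolynomial size, and apply Babai's algorithm \cite{babai}.

\paragraph*{Outline.}
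Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:finite} deals with finite and two-ended groups, and Section~\ref{sec:tree} with the structure tree. Section~\ref{sec:main} contains the proofs of (A), (B) and (C), and Section~\ref{sec:iso} the proof of (D). We end with some open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Complexity.}
As in \cite{sw}, a non-deterministic algorithm \emph{computes} an object if some computation accepts and all accepting computations return a correct object. \emph{Quasipolynomial} means $2^{(\log n)^{\Oh(1)}}$, and \NQP\ is non-deterministic quasipolynomial time. We write $\poly(x)$ for a quantity bounded by a polynomial in $x$. All such polynomials are absolute; in particular, they do not depend on the group.

\paragraph*{Words.}
We need two classical facts \cite{lothaire}. By the theorem of Fine and Wilf, a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. By the critical factorization theorem, a word $x$ with least period $p>1$ has a position such that, however $x$ is extended to the left and right, no square $uu$ with $0<|u|<p$ is centered at that position.

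\paragraph*{Context-free grammars.}
The size of a grammar is the number of its variables and terminals plus the total length of its rules. In polynomial time one can convert a grammar to Chomsky normal form without useless variables, test membership and emptiness, intersect with a regular language, and take the inverse image under a finite transducer \cite{hu}. Grammars given as input are promised to generate word problems.

A \emph{straight-line program} (SLP) is an acyclic grammar with one rule for each variable. Equality of words given by SLPs is decidable in polynomial time \cite{plandowski}. In polynomial time one can also apply a deterministic finite transducer to an SLP, and convert an SLP with \emph{cut operators}, which select the factor between two positions given in binary, into an ordinary one; see \cite{lohrey}.

\paragraph*{Groups and Cayley graphs.}
A group $G$ comes with a finite alphabet $\Sigma$ of generators such that every $a\in\Sigma$ has an inverse $\ov a\in\Sigma$. The \emph{word problem} is the set of words representing $1$. The Cayley graph $\Gamma$ is the simple graph on $G$ in which $g$ is adjacent to $ga\ne g$ for $a\in\Sigma$. We write $d$ for its metric, $\tw(\Gamma)$ for its treewidth, $B(r)$ for the ball of radius $r$ around $1$, and $b(r)=|B(r)|$. The \emph{normal form} of an element is the lexicographically least among its shortest words. Factors of normal forms are normal forms.

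A finitely generated group has zero, one, two or uncountably many ends. A group which acts on a connected locally finite graph with finite stabilizers and finitely many orbits is finitely generated, and its ends correspond to those of the graph.

\subsection{Bass--Serre theory}

We refer to \cite{serre}. A \emph{graph of groups} $\cG$ consists of a finite connected graph $Y$, vertex groups $G_P$, edge groups $G_y=G_{\ov y}$, and embeddings $a\mapsto a^y$ of $G_y$ into the group at the origin $o(y)$. The image of this embedding is $G_y^y$. A \emph{path word} is a word $u_0y_1u_1\cdots y_ku_k$, where $y_1\cdots y_k$ is a path in $Y$ and $u_i$ is a word over the group at its $i$-th vertex. Path words are taken modulo the relations of the vertex groups and $y\,a^{\ov y}\,\ov y=a^y$. The closed path words at a base vertex $P_0$ form the group $\pi_1(\cG)$.

A path word is \emph{reduced} if it has no factor $yu\ov y$ with $u$ representing an element of $G_y^{\ov y}$. A reduced path word with $k\ge1$ is non-trivial. If we fix representatives for the left cosets of every $G_y^y$, then every path word equals a unique reduced one in which $u_{i-1}$ is a representative for $G_{y_i}^{y_i}$ for $1\le i\le k$ and $u_k$ is a single element.

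A virtually free group has Euler characteristic $\chi(G)=(1-\operatorname{rank}F)/[G:F]$, where $F$ is any free subgroup of finite index. Thus $\chi(G)=1/|G|$ if $G$ is finite and $\chi(G)\le0$ otherwise, and Schreier's formula gives $\chi(G)\ge-|\Sigma|$. If $G=\pi_1(\cG)$ with finite edge groups, then $\chi(G)=\sum\chi(G_P)-\sum\chi(G_y)$, summed over vertices and undirected edges.

\subsection{Context-free groups and chords}

Connected sets of vertices are non-empty. Two sets \emph{touch} if they intersect or are joined by an edge.

\begin{definition}
A reflexive and symmetric relation on the vertices of a graph is a \emph{chord relation} if it contains the adjacency relation and, for any three connected and pairwise touching sets $V_1,V_2,V_3$, there are pairwise related vertices $v_i\in V_i$. A finite set $S\sse G$ is a \emph{chord set} if $g^{-1}h\in S$ defines a chord relation on $\Gamma$.
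\end{definition}

In particular, $S=S^{-1}$ contains $1$ and the generators, so the degree of $\Gamma$ is less than $|S|$.

\begin{lemma}\label{lem:chord}
\begin{enumerate}
\item In the definition it suffices to consider pairwise disjoint sets.
\item If $S$ is a chord set and $V_1,V_2$ are connected and touch, then every path from $V_1$ to $V_2$ meets $(V_2\cap V_1S)S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Pass to finite connected subsets which touch pairwise and have least total size. Suppose that $v\in V_1\cap V_2$, say. If $v$ touches $V_3$, take $v_1=v_2=v$ and $v_3$ equal or adjacent to $v$. Otherwise, take a simple path in $V_1$ from $v$ to a vertex touching $V_3$. This path without $v$ can replace $V_1$, contradicting minimality.

(ii) Take the path as $V_3$.
\end{proof}

The next lemma is the triangulation argument of Muller and Schupp \cite{ms83}, with the labels of the chords recorded.

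\begin{lemma}\label{lem:ms}
If the word problem has a grammar in Chomsky normal form with $m$ variables, then there is a chord set $S\sse B(2^m)$ with $|S|\le2m+1$.
\end{lemma}
\begin{proof}
Discard useless variables. All words derived from one variable represent the same element, and one of them has length at most $2^m$. Let $S$ consist of these elements, their inverses and $1$. It contains every generator $a$, because $a\ov a$ has a derivation.

Let $V_1,V_2,V_3$ be connected, disjoint and pairwise touching. There is a closed path whose vertices form three consecutive non-empty arcs in $V_1$, $V_2$ and $V_3$. A derivation tree of its label triangulates the corresponding polygon, and the two ends of each diagonal differ by an element of $S$. Exactly one side of the polygon joins $V_1$ to $V_2$. Hence some triangle has an odd number of sides joining $V_1$ to $V_2$, and this triangle meets all three sets.
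\end{proof}

\subsection{Optimal cuts and structure trees}

A \emph{cut} is a set $C\sse G$ such that $C$ and its complement are connected and only finitely many edges leave $C$. The number of these edges is the \emph{weight} of $C$, and $\beta C$ is the set of their endpoints. If $w$ edges separate two ends, then so does a cut of weight at most $w$. Two cuts are \emph{nested} if one side of the first is contained in one side of the second. We use the \emph{optimal cuts} of Diekert and Wei\ss, which are also the basis of \cite{sw}.

\begin{theorem}[\cite{dw}]\label{thm:dw}
Let $G$ be finitely generated and virtually free. There is a $G$-invariant set $\Copt$ of pairwise nested cuts, closed under complementation and with finitely many orbits, with the following properties. Each member has least weight among the cuts separating some two ends. For any two ends, some cut of least weight separating them is a member. The structure tree of $\Copt$ has finite vertex stabilizers.
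\end{theorem}

Every $G$-invariant subset $\cC\sse\Copt$ which is closed under complementation is the set of directed edges of a $G$-tree, its \emph{structure tree} $T(\cC)$. This is a single vertex if $\cC$ is empty. Only finitely many optimal cuts separate two given vertices of $\Gamma$. Hence there is an equivariant map $\nu$ from $G$ to the vertices of $T(\cC)$ such that every cut in $\cC$ is the preimage of one side of the corresponding edge.

\section{Bounds on finite and two-ended groups}\label{sec:finite}

\begin{lemma}\label{lem:order}
Let $S\sse B(k)$ be a chord set of size $s$ and let $H\le G$ be finite.
\begin{enumerate}
\item If $H\sse B(\ell)$, then $|H|\le2s(\ell+1)^2$.
\item Some conjugate of $H$ lies in $B(4k+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $h_1,\dots,h_4\in H$ independently and uniformly. Let $p_i$ be the path from $h_i$ to $h_{i+1}$ labeled by a normal form, with indices modulo $4$. Applying the chord property to $p_1$, $p_2$ and $p_3\cup p_4$, we see that $p_1S$ meets $p_3$ or $p_2S$ meets $p_4$. Given $h_1^{-1}h_2$ and $h_3^{-1}h_4$, the element $h_1^{-1}h_3$ is uniform in $H$, and at most $s(\ell+1)^2$ of its values make $p_1S$ meet $p_3$. The other event is symmetric. Therefore $1\le2s(\ell+1)^2/|H|$.

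(ii) Let $v\in G$ minimize $\rho(v)=\max_{u\in H}d(v,u)$. Then $\rho(hv)=\rho(v)$ for $h\in H$. Suppose that $d(v,hv)\ge4k+2$, and choose a vertex $m$ on a geodesic from $v$ to $hv$ at distance more than $2k$ from both ends. Let $u\in H$. By the chord property, some vertex $x$ of this geodesic is within distance $k$ of a geodesic from $v$ to $u$ and of one from $hv$ to $u$. Choose $v'\in\{v,hv\}$ such that $m$ lies between $v'$ and $x$. Then
\[
d(m,u)\le d(v',x)+d(x,u)-d(v',m)\le d(v',u)+2k-d(v',m)<\rho(v).
\]
So $\rho(m)<\rho(v)$, a contradiction. Hence $v^{-1}Hv\sse B(4k+1)$.
\end{proof}

For a finite group, (i) bounds the order by the square of the diameter. Our next aim is a linear bound. Call $W\sse G$ \emph{small} if it is finite and $|W|\le|G|/2$, and let $e(W)$ be the number of edges leaving $W$. We recall the inequality of Coulhon and Saloff-Coste \cite{csc}: if $W$ is small and $\rho$ is least with $b(\rho)\ge2|W|$, then $\rho$ is at most the diameter of $\Gamma$ and
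\begin{equation}\label{eq:csc}
|W|\le2\rho\,e(W).
\end{equation}
Indeed, at least half of the pairs $(g,h)\in W\times B(\rho)$ satisfy $gh\notin W$, while for fixed $h$ at most $\rho\,e(W)$ elements $g$ do.

\begin{definition}
Let $k\ge1$ be an integer. A group with given generators is \emph{$k$-narrow} if $b(6k)\le k^2$.
\end{definition}

\begin{proposition}\label{prop:narrow}
Let $G$ have a chord set of size $s$. Then $G$ is $k$-narrow for some $k\le\poly(s)$, or the removal of some set of $\poly(s)$ vertices from $\Gamma$ leaves at least two infinite components.
\end{proposition}
\begin{proof}
Put $c=5000$, $q=6c^2s^5$ and $K=cs^2q^2$. Assume that $b(6k)>k^2$ for all $k\le K$ and that no set of at most $sq$ vertices leaves two infinite components. We derive a contradiction.

Let $\ell\le\infty$ be the diameter of $\Gamma$. For $r\le6K$ we have $b(r)\ge\lfloor r/6\rfloor^2+1\ge r^2/72$. For $6K<r\le\ell$, the ball $B(r)$ contains at least $r/(4K)$ disjoint balls of radius $K$, centered along a geodesic. Thus $b(r)\ge r\min(r,K)/288$ for all $r\le\ell$. We claim that
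\begin{equation}\label{eq:iso}
|W|\le c\,e(W)^2\qquad\text{if $W$ is small and $e(W)\le s^2q^2$.}
\end{equation}
Take $\rho$ as in \eqref{eq:csc}. The claim is clear if $\rho\le1$. Otherwise $r=\rho-1$ satisfies $b(r)<2|W|\le8r\,e(W)$. Hence $\min(r,K)<2304\,e(W)\le K$, so $\rho\le2304\,e(W)$, and \eqref{eq:iso} follows from \eqref{eq:csc}.

Since $|G|>K^2$, Lemma~\ref{lem:order}(i) shows that there is a geodesic $V$ with $q^2$ vertices. We have $|VS|\le sq^2$, and at most $s^2q^2$ edges leave $VS$. If all components of $\Gamma-VS$ were small, \eqref{eq:iso} would give $|G|\le sq^2+cs^4q^4<K^2$. So some component $C$ is not small.

There is a set $Z$ with $|Z|\le sq$ which meets every path from $V$ to $C$. To see this, let $f(g)$ be the least number of vertices of $VS$ on a path from $V$ to $g$. This function is constant on $C$. If its value there is at least $q$, then each of the disjoint sets $\{g\in VS:f(g)=i\}$ for $1\le i\le q$ meets every path from $V$ to $C$, and we take the smallest. Otherwise some path $p$ from $V$ to $C$ has fewer than $q$ vertices in $VS$. By Lemma~\ref{lem:chord}(ii), applied to $V$ and $p\cup C$, we can take $Z=(p\cap VS)S$.

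Let $W$ be the union of the components of $\Gamma-Z$ which meet $V$. It is disjoint from $C$. So $W$ is small: if $G$ is finite this holds because $|C|>|G|/2$, and otherwise because the only infinite component of $\Gamma-Z$ meets $C$. Since $e(W)\le s^2q$, we obtain $|W|\le cs^4q^2$.

On the other hand, there are $2sq$ disjoint balls of radius $q/(6s)$ with centers on $V$. At least $sq$ of them miss $Z$ and hence lie in $W$. Therefore $|W|\ge q^3/(2592s)>cs^4q^2$.
\end{proof}

Narrow groups are close to cyclic. The periodicity argument below goes back to the work on groups of linear growth by Justin \cite{justin} and Imrich and Seifter \cite{is87}. DeVos and Mohar \cite{dm} prove related results on ``ring-like'' vertex-transitive graphs.

\begin{lemma}\label{lem:ring}
Let $G$ be $k$-narrow.
\begin{enumerate}
\item Every sphere in $\Gamma$ has at most $k^2$ vertices.
\item For some $N\le\poly(k)$ there are a set $X=X^{-1}\supseteq B(1)$ and an element $z\in X$ with $|X|\le N$ and $XX\sse\{z^i:|i|\le N\}X$.
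\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is clear for radii up to $6k$. For some $m$ with $4k\le m<5k$ there are at most $k$ normal forms of length $m$. In a normal form of length $m+k$, two of the $k+1$ factors of length $m$ coincide. So its factor at the positions $k+1,\dots,m$ has a period of at most $k$.

Now let $x$ be a normal form with $|x|\ge6k$, and obtain $x'$ by deleting $k$ letters at each end. We have seen that every factor of $x'$ of length $m-k$ has a period of at most $k$. Consecutive such factors overlap in at least $2k$ letters, so by the theorem of Fine and Wilf they have the same least period. This is then a period of $x'$. Hence $x$ is determined by its length and by its prefix and suffix of length $m$.

(ii) Put $\kappa=k^2$, so that $b(r)\le\kappa(r+1)$. If $G=B(6k^3)$, take $X=G$ and $z=1$. Otherwise the proof of (i) yields a normal form $z^{2\kappa}$ with $1\le|z|\le k$. Then $I=\{z^i:0\le i\le2\kappa\}$ has $2\kappa+1$ elements. Start with $R=\{1\}$. As long as there are $r\in R$ and $a\in\Sigma$ with $Ira\cap IR=\emptyset$, add $ra$ to $R$. Throughout, $R\sse B(|R|-1)$ and
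\[
(2\kappa+1)|R|=|IR|\le\kappa(2\kappa k+|R|).
\]
So the process stops with $|R|\le2\kappa k$, and then $R\Sigma\sse\{z^i:|i|\le2\kappa\}R$. The set $X=B(2\kappa k)$ contains $R$ and $z$, and $XX=B(4\kappa k)\sse\{z^i:|i|\le8\kappa^2k\}R$.
\end{proof}

\section{Bounds on the structure tree}\label{sec:tree}

In this section $G$ is virtually free.

\paragraph*{Torsos.}
Let $\cC\sse\Copt$ be $G$-invariant and closed under complementation. Let $w\ge1$ bound the degree of $\Gamma$ and the weights of the cuts in $\cC$. For a vertex $t$ of $T=T(\cC)$, the \emph{branches} at $t$ are the preimages under $\nu$ of the components of $T-t$. Every cut in $\cC$ is a branch at exactly one vertex. The \emph{parts} at $t$ are the branches and the singletons $\{g\}$ with $\nu(g)=t$. They partition $G$ into connected sets. Contracting each of them gives the \emph{torso} $\Gamma_t$, a connected graph of degree at most $w$. The stabilizer $G_t$ acts on it. The stabilizer of a part has order at most $w$, because the stabilizer $G_C$ of a cut $C$ acts freely on the edges leaving $C$.

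The following count is in the spirit of Linnell's accessibility bound \cite{linnell}.

\begin{lemma}\label{lem:orbits}
The set $\cC$ has at most $8w^2$ orbits, and $G_t$ has at most $9w^2$ orbits of parts at $t$.
\end{lemma}
\begin{proof}
Branches at $t$ which lie in one $G$-orbit lie in one $G_t$-orbit, and the singletons at $t$ form at most one $G_t$-orbit. So it suffices to prove the first claim, for $\cC\neq\emptyset$. Let $\sigma_t$ be the sum of $1/|G_C|$ over representatives $C$ of the orbits of branches at $t$. The group $G$ is generated by $w$ elements. The formula for $\chi(G)$, applied to the barycentric subdivision of $T$, gives
\[
w\ge-\chi(G)=\sum_t\bigl(\sigma_t/2-\chi(G_t)\bigr),
\]
where $t$ runs over representatives of the orbits of vertices of $T$. If $G_t$ is infinite, the term for $t$ is at least $\sigma_t/2$. If $G_t$ is finite and $t$ has degree $j$, the term equals $\sigma_t(1/2-1/j)$. In this case $j\ge2$, because $\nu^{-1}(t)$ is finite and both sides of an optimal cut are infinite. Moreover, $j=2$ is possible only in the orbit $\nu(G)$, because different edges of $T$ are different cuts. So all terms are non-negative, and all but at most two orbits of cuts contribute at least $1/(6w)$ each.
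\end{proof}

Choose a connected set $D_t$ of representatives of the $G_t$-orbits on $\Gamma_t$; for $t=\nu(1)$ we choose it to contain $\{1\}$. Then
\[
\Sigma_t=\{h\in G_t: hD_t\text{ touches }D_t\}
\]
is a symmetric generating set of $G_t$. Let $\Lambda_t$ be the corresponding Cayley graph. Two elements $h,h'$ are equal or adjacent in $\Lambda_t$ exactly when $hD_t$ and $h'D_t$ touch. Every part lies in $hD_t$ for at least one and at most $w$ elements $h$. In particular, $|\Sigma_t|\le\poly(w)$.

\begin{lemma}\label{lem:torso}
If $G$ has a chord set $S$ of size $s$, then $(G_t,\Sigma_t)$ has a chord set of size $\poly(sw)$.
\end{lemma}
\begin{proof}
Call $(g_1,g_2,g_3)\in G^3$ a \emph{triangle} if $g_i^{-1}g_j\in S$ for all $i,j$. There are at most $s^2$ orbits of triangles. Call a triangle \emph{central} if its entries lie in three different parts at $t$. Then $t$ is the median of the vertices $\nu(g_i)$. So central triangles in one $G$-orbit lie in one $G_t$-orbit, and at most $s^2w$ central triangles have their first entry in a given part.

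Relate two parts if they are equal, are adjacent, or both meet one central triangle. Every part is related to at most $1+w+s^2w$ parts. Three connected, disjoint and pairwise touching sets in $\Gamma_t$ have preimages in $\Gamma$ with the same properties, and a triangle meeting all three preimages is central. By Lemma~\ref{lem:chord}(i) we have defined a chord relation on $\Gamma_t$.

Let $S_t$ be the set of $h\in G_t$ such that some part in $D_t$ is related to some part in $hD_t$. Its size is $\poly(sw)$. If $V_1,V_2,V_3$ are connected and pairwise touching in $\Lambda_t$, then so are the sets $V_iD_t$ in $\Gamma_t$. Hence $S_t$ is a chord set.
\end{proof}

\paragraph*{Bounds from a chord set.}
Lemma~\ref{lem:torso} loses a polynomial factor, so we can afford to apply it only a bounded number of times in succession. The next lemma is what makes this possible.

\begin{lemma}\label{lem:critical}
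Let $S$ be a chord set of size $s$. Then all but countably many pairs of distinct ends of $\Gamma$ are separated by a cut of weight at most $s^3$.
\end{lemma}
\begin{proof}
Let $\xi\ne\eta$ be ends. Take sequences of vertices converging to $\xi$ and to $\eta$, and join corresponding terms by paths labeled with normal forms. Almost all these geodesics meet a fixed finite set. So a subsequence converges to a bi-infinite geodesic $(v_i)_{i\in\Z}$ from $\xi$ to $\eta$. Every finite factor of its label $x$ is a normal form. There are only countably many paths with a periodic label, so we may assume that $x$ is not periodic.

Let $S\sse B(k)$ with $k\ge1$. Some finite factor of $x$ has least period greater than $k$. By the critical factorization theorem we may number the vertices so that no square $uu$ with $0<|u|\le k$ is centered at $v_0$.

For each $g\in S$ there is at most one pair $i\le0\le j$ with $v_i^{-1}v_j=g$. Indeed, the label between $v_i$ and $v_j$ is the normal form of $g$. Two such pairs have the form $(i,j)$ and $(i+p,j+p)$ with $0<p\le k$. The label between $v_i$ and $v_{j+p}$ then has period $p$. As $i\le-p$ and $j+p\ge p$, it contains a square of length $2p$ centered at $v_0$, which is impossible.

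Thus $V_1=\{v_i:i\le0\}$ and $V_2=\{v_j:j\ge0\}$ satisfy $|V_2\cap V_1S|\le s$. By Lemma~\ref{lem:chord}(ii), a set of at most $s^2$ vertices separates $\xi$ from $\eta$. At most $s^3$ edges are incident with this set.
\end{proof}

\begin{proposition}\label{prop:chordtame}
Let $G$ have a chord set of size $s$. Then all optimal cuts have weight $\poly(s)$. For every vertex $t$ of $T(\Copt)$, the group $(G_t,\Sigma_t)$ is $k$-narrow for some $k\le\poly(s)$.
\end{proposition}
\begin{proof}
The second claim follows from the first by Lemma~\ref{lem:torso} and Proposition~\ref{prop:narrow}, because $G_t$ is finite. For the first claim we have to separate any two ends $\xi\ne\eta$ by $\poly(s)$ edges. Put $w=s^3$, let $\cC$ be the set of optimal cuts of weight at most $w$, and let $T=T(\cC)$. We may assume that no cut in $\cC$ separates $\xi$ from $\eta$.

Orient every edge of $T$ towards the side containing $\xi$ and $\eta$. An infinite directed path would give a descending sequence of cuts which contain both ends and have empty intersection. One of these cuts would avoid a finite set separating $\xi$ from $\eta$, although cuts are connected. So there is a vertex $t$ such that $\xi$ and $\eta$ lie in no branch at $t$.

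The parts at $t$ are connected and only finitely many edges leave each of them. Hence the ends of $\Gamma$ which lie in no branch at $t$ correspond bijectively to the ends of $\Gamma_t$, and so to those of $G_t$. No two of them are separated by a cut in $\cC$, since every such cut has one side inside a branch at $t$. By Theorem~\ref{thm:dw}, no two of them are separated by any cut of weight at most $w$. So Lemma~\ref{lem:critical} shows that $G_t$ has only countably many ends. It therefore has exactly two, corresponding to $\xi$ and $\eta$.

By Lemma~\ref{lem:torso} and Proposition~\ref{prop:narrow}, a set $Z\sse G_t$ of size $\poly(s)$ separates the two ends of $\Lambda_t$. (In the narrow case, take a sphere of large radius and use Lemma~\ref{lem:ring}(i).) A path in $\Gamma_t$ avoiding $ZD_t$ gives a path in $\Lambda_t$ avoiding $Z$. Hence $ZD_t$ separates the two ends of $\Gamma_t$. At most $w|Z||D_t|\le\poly(s)$ edges of $\Gamma$ leave the parts in $ZD_t$, and they separate $\xi$ from $\eta$.
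\end{proof}

\paragraph*{Bounds from treewidth.}
The same conclusion follows from a bound on the treewidth, and conversely implies such a bound.

\begin{proposition}\label{prop:twtame}
Let $\tau=|\Sigma|+\tw(\Gamma)+1$. Then all optimal cuts have weight at most $\tau^2$. For every vertex $t$ of $T(\Copt)$, the group $(G_t,\Sigma_t)$ is $k$-narrow for some $k\le\poly(\tau)$.
\end{proposition}
\begin{proof}
Fix a tree decomposition with bags of size at most $\tau$. Let a finite set $F$ separate two ends $\xi$ and $\eta$, and take a finite subtree whose bags cover $F$. Since bags are finite, $\xi$ lies beyond some edge leaving this subtree. Remove from $\Gamma$ the intersection of the two bags at this edge. The component containing $\xi$ avoids $F$, so it does not contain $\eta$. Hence $w=\tau^2$ edges suffice to separate the two ends.

The torso $\Gamma_t$ is a finite minor of $\Gamma$, so it has treewidth less than $\tau$. Fix a part $R_0\in D_t$, and give each part $R$ the mass $|\{h\in G_t:hR_0=R\}|$. The removal of a suitable bag leaves components of mass at most $|G_t|/2$. Let $Z$ be the set of $h$ such that $hD_t$ meets this bag. Then $|Z|\le\tau w$ and all components of $\Lambda_t-Z$ are small. Let $\ell$ be the diameter of $\Lambda_t$. Summing \eqref{eq:csc} over these components gives $|G_t|\le\kappa(\ell+1)$ for $\kappa=2\tau w|\Sigma_t|$. Along a geodesic of length $\ell$ there are at least $(\ell+1)/(2r+1)$ disjoint balls of radius $r$. So these balls have at most $\kappa(2r+1)$ elements, and $G_t$ is $13\kappa$-narrow.
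\end{proof}

\begin{lemma}\label{lem:tw}
Suppose that $w$ bounds $|\Sigma|$ and the weights of all optimal cuts, and that for every vertex $t$ of $T(\Copt)$ the group $(G_t,\Sigma_t)$ is $k$-narrow for some $k\le w$. Then $\tw(\Gamma)\le\poly(w)$.
\end{lemma}
\begin{proof}
Let $Z_i$ be the sphere of radius $i$ in $\Lambda_t$. The sets $(Z_i\cup Z_{i+1})D_t$ form a path decomposition of $\Gamma_t$. It has width $\poly(w)$ by Lemma~\ref{lem:ring}(i). In its bags, replace every singleton by its element and every branch $C$ by $\beta C$. For each undirected edge of $T(\Copt)$, join a bag which contained the corresponding branch at one end to a bag which contained the complementary branch at the other end.

An edge of $\Gamma$ at $g$ is covered by a bag at $\nu(g)$. If $g$ occurs in a bag at $t$, then it is contributed by its own part, and otherwise only by parts adjacent to that one. So the bags at $t$ containing $g$ form a path. If $t\ne\nu(g)$, the part of $g$ is the branch towards $\nu(g)$, and $g$ lies in both bags joined along that edge. Hence we have a tree decomposition of $\Gamma$.
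\end{proof}

\section{Main results: small graphs of groups}\label{sec:main}

\begin{definition}\label{def:model}
A \emph{premodel} over $\Sigma$ of size $N\ge|\Sigma|$ consists of the following data.
\begin{enumerate}
\item A graph of groups $\cG$ with at most $N$ vertices, at most $N$ edges, vertex groups of order at most $2^N$, and a base vertex $P_0$.
\item For each vertex $P$, a generating set $X_P=X_P^{-1}$ of $G_P$ with at most $N$ elements. It contains $1$, the groups $G_y^y$ with $o(y)=P$, and an element $z_P$ such that
\[
X_PX_P\sse\{z_P^i:|i|\le N\}X_P.
\]
\item For each $a\in\Sigma$, a closed path word $\psi(a)$ at $P_0$ of length at most $N$ over the alphabet $\Delta=E(Y)\cup\biguplus_PX_P$.
\end{enumerate}
It is a \emph{model} of $(G,\Sigma)$ if $\psi$ induces an isomorphism $G\to\pi_1(\cG)$.
\end{definition}

By (ii), the edge groups have order at most $N$ and $G_P=\langle z_P\rangle X_P$.

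\begin{lemma}\label{lem:model}
Under the hypotheses of Lemma~\ref{lem:tw}, suppose that all finite subgroups of $G$ have order at most $2^w$. Then $(G,\Sigma)$ has a model of size $\poly(w)$.
\end{lemma}
\begin{proof}
Let $T=T(\Copt)$, let $T'$ be its barycentric subdivision, and let $Y=G\backslash T'$. By Lemma~\ref{lem:orbits}, $Y$ has size $\poly(w)$. Choose a lift $t_P$ of every vertex $P$, with $t_{P_0}=\nu(1)$, and let $G_P$ be its stabilizer. For every directed edge $y$ choose a lift $e_y$ with origin $t=t_{o(y)}$. If $t$ is a vertex of $T$, we take the lift which points to a branch in $D_t$. Choose $g_y\in G$ with $g_ye_{\ov y}=\ov{e_y}$ and $g_{\ov y}=g_y^{-1}$. Let $G_y^y$ be the stabilizer of $e_y$, identified with $G_y^{\ov y}$ through conjugation by $g_y$. By Bass--Serre theory, the inclusions of the vertex groups and $y\mapsto g_y$ define an isomorphism $\pi_1(\cG)\to G$.

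If $t=t_P$ is a vertex of $T$, take $X_P\supseteq\Sigma_t$ and $z_P$ from Lemma~\ref{lem:ring}(ii). Each $G_y^y$ with $o(y)=P$ fixes a part in $D_t$, so it lies in $\Sigma_t$. If $t_P$ is a midpoint, then $|G_P|\le2w$, and we take $X_P=G_P$ and $z_P=1$.

Let $a\in\Sigma$, and let $f_1\cdots f_k$ be the geodesic in $T'$ from $\nu(1)$ to $\nu(a)$. Denote its image in $Y$ by $y_1\cdots y_k$, with vertices $P_0,\dots,P_k$. Every orbit of optimal cuts has at most $w$ members which contain $1$ but not $a$. Hence $k\le16w^3$. Put $\gamma_0=1$. For $i<k$ choose $h_i\in G_{P_i}$ with $\gamma_ih_ie_{y_{i+1}}=f_{i+1}$, and put $\gamma_{i+1}=\gamma_ih_ig_{y_{i+1}}$. Finally let $h_k=\gamma_k^{-1}a\in G_{P_0}$. Then $\psi(a)=h_0y_1h_1\cdots y_kh_k$ represents $a$.

It remains to see that $h_i\in X_{P_i}$ when $t=t_{P_i}$ is a vertex of $T$. At the vertex $\gamma_it$, the part containing $1$ lies in $\gamma_iD_t$, and the part containing $a$ lies in $\gamma_ih_iD_t$. These parts touch, so $h_i\in\Sigma_t$.
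\end{proof}

\paragraph*{Encoding.}
A \emph{succinct group} is given by a number $M$ in binary, the multiplication table of a group $Q$, a homomorphism $\lambda\colon Q\to(\Z/M\Z)^\times$ and a normalized $2$-cocycle $f\colon Q\times Q\to\Z/M\Z$. It is the set $\Z/M\Z\times Q$ with the product
\[
(i,q)(j,q')=(i+\lambda(q)j+f(q,q'),\,qq').
\]
By Lucchini's theorem \cite[Thm.~2.20]{isaacs}, the normal core of a cyclic subgroup of index at most $N$ in a finite group has index at most $N^2$. We write each vertex group of a premodel as a succinct group in which $\Z/M\Z$ is the core of $\langle z_P\rangle$, and in which the first power $z_P^e$ lying in $\Z/M\Z$ is the generator $(1,1)$. Edge groups are given by tables. A premodel of size $N$ then takes $\poly(N)$ bits, and its defining conditions can be checked in polynomial time. The element $z_P$ has order $eM$, and an equation $z_P^i=g$ is solved by trying the residues of $i$ modulo $e$.

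\begin{lemma}\label{lem:grammar}
Given a premodel, one can compute in polynomial time a grammar for the closed path words at $P_0$ over $\Delta$ which represent $1$, and a grammar for $\{u\in\Sigma^*:\psi(u)=1\text{ in }\pi_1(\cG)\}$.
\end{lemma}
\begin{proof}
Let $L_i\sse\{+,-\}^*$ be the set of words with sum $i$. The language $L_0$ is context-free, $L_{\pm1}=L_0\{\pm\}L_0$, and $L_{i+j}=L_iL_j$ if $ij\ge0$. For $0\le i<m$, the words whose sum is congruent to $i$ modulo $m$ form the language $L_iL_m^*\cup L_{i-m}L_{-m}^*$. By repeated doubling it has a grammar of size $\Oh(1+\log m)$.

Fix a vertex $P$. Consider the transducer with state set $X_P$ and initial state $1$ which, on reading $x$ in state $r$, writes $rx=z_P^ir'$ with $|i|\le N$, outputs a word of length $|i|$ and sum $i$, and enters $r'$. The value of the input is determined by the final state and by the sum of the output modulo the order of $z_P$. Taking inverse images, we obtain for every $x\in X_P$ a grammar with start symbol $[P,x]$ for the words over $X_P$ of value $x$.

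In the union of these grammars, replace every terminal $x\in X_P$ by a new variable $\langle P,x\rangle$. Add the rules $\langle P,x\rangle\to x$, and $\langle o(y),a^y\rangle\to y\,[o(\ov y),a^{\ov y}]\,\ov y$ for all edges $y$ and $a\in G_y$. Then $[P_0,1]$ derives only closed path words representing $1$. It derives all of them, by induction on the number of edge letters: if such a word has an edge letter, then it has a factor $yu\ov y$ which can be replaced by a letter $a^y$. The second language is the inverse image of the first under $\psi$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a virtually free group with a finite symmetric generating set $\Sigma$ and Cayley graph $\Gamma$. Each of the following numbers is bounded by a fixed polynomial in each of the others:
\begin{enumerate}
\item the least size of a context-free grammar for the word problem;
\item $|\Sigma|+\tw(\Gamma)+\log_2\max\{|H|:H\le G\text{ finite}\}$;
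\item the least size of a model of $(G,\Sigma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
A grammar of size $n$ gives a chord set of size $\poly(n)$ by Lemma~\ref{lem:ms}, and finite subgroups have order $2^{\poly(n)}$ by Lemma~\ref{lem:order}. So Proposition~\ref{prop:chordtame} and Lemma~\ref{lem:tw} bound (ii) in terms of (i). Proposition~\ref{prop:twtame} and Lemma~\ref{lem:model} bound (iii) in terms of (ii). Lemma~\ref{lem:grammar} bounds (i) in terms of (iii).
\end{proof}

\begin{corollary}\label{cor:finite}
Let the word problem of $G$ have a grammar of size $n$ in Chomsky normal form with $m$ variables. Then every finite subgroup of $G$ has order $\Oh(m4^m)$ and contains a cyclic subgroup of index $\poly(n)$.
\end{corollary}
\begin{proof}
The order is bounded by Lemmas~\ref{lem:ms} and~\ref{lem:order}. For the index, note that every finite subgroup embeds in a vertex group of any model.
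\end{proof}

\paragraph*{Verifying a model.}
The next lemma is a uniform variant of a result of Haubold and Lohrey \cite{hl}.

\begin{lemma}\label{lem:cwp}
Given a premodel and SLPs for $u,v\in\Sigma^*$, one can decide in polynomial time whether $\psi(u)=\psi(v)$ in $\pi_1(\cG)$.
\end{lemma}
\begin{proof}
We allow arbitrary elements of the vertex groups as letters, and let such letters alternate with edges. First consider two reduced path words given by SLPs. Represent every coset of a group $G_y^y$ by its lexicographically least element. A reduced word is brought into its unique form by one pass from left to right which carries an element of an edge group along. On the letters that occur, this is a deterministic transducer of polynomial size. So equality of reduced path words is decidable in polynomial time.

We now go through the variables of the given SLPs and build an SLP with cut operators which has, for each of them, a reduced path word of the same value. For a letter this is done directly. Consider a product of two reduced words $\cdots b_2y_2b_1y_1b_0$ and $c_0y_1'c_1y_2'c_2\cdots$. Say that $j\ge1$ \emph{cancels} if
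\[
y_jb_{j-1}\cdots y_1b_0\,c_0y_1'\cdots c_{j-1}y_j'=a^{y_j}\qquad\text{for some }a\in G_{y_j}.
\]
This is decided by at most $N$ comparisons of reduced words. The cancelling indices form an initial interval, so binary search finds the last one, $j$. The product equals the reduced word $\cdots y_{j+1}\,x\,y_{j+1}'\cdots$ with the single letter $x=b_ja^{y_j}c_j$. If no index cancels, take $j=0$ and $x=b_0c_0$. Each product adds one letter and a constant number of rules, so the construction takes polynomial time.
\end{proof}

\begin{proposition}\label{prop:verify}
The following problem is in \NP: given a grammar $\Gram$ for the word problem of $G$ over $\Sigma$ and a premodel over $\Sigma$, decide whether the premodel is a model of $(G,\Sigma)$.
\end{proposition}
\begin{proof}
Let $L$ be the language of $\Gram$. Let $\Gram'$ be the grammar for $L'=\{u:\psi(u)=1\}$ from Lemma~\ref{lem:grammar}. Put both grammars into Chomsky normal form without useless variables. For a variable $A$ of either grammar, let $u_A$ be a shortest word derived from $A$. Let $v_A=qp$ be shortest such that the start symbol derives $pAq$. The usual shortest-derivation algorithm gives SLPs for these words in polynomial time.

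\emph{Homomorphism.} Using Lemma~\ref{lem:cwp}, check that $\psi(u_A)=\psi(u_Bu_C)$ for all rules $A\to BC$ of $\Gram$, and that $\psi(u_A)=\psi(a)$ for all rules $A\to a$. For the start symbol, $u_A$ is empty. Hence these checks succeed exactly when $L\sse L'$, that is, when $\psi$ induces a homomorphism on $G$. Assume this from now on.

\emph{Surjectivity.} Fix a simple path $p_P$ from $P_0$ to every vertex $P$. The group $\pi_1(\cG)$ is generated by the words $p_Px\,\ov{p_P}$ for $x\in X_P$ and $p_{o(y)}\,y\,\ov{p_{o(\ov y)}}$ for $y\in E(Y)$. Such a word $g$ lies in the image of $\psi$ exactly when the regular language $g\,\psi(\Sigma)^*$ contains a word representing $1$. By Lemma~\ref{lem:grammar} this is decidable in polynomial time.

\emph{Injectivity.} We have to certify that $L'\sse L$. The \emph{test words} of a grammar are the words $u_{B_1}\cdots u_{B_j}v_A$, where $2\le j\le4$ and $A$ derives the string of variables $B_1\cdots B_j$. There are polynomially many. They lie in the language of the grammar, because $L$ and $L'$ are closed under cyclic permutation.

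Write $u\leadsto u'$ if there are a cyclic permutation $x_1\cdots x_j$ of $u$ and a factorization $u'=x_1'\cdots x_j'$ with $j\le5$ such that
\[
|x_i'|\le|x_i|<|u|/2\quad\text{and}\quad\psi(x_i')=\psi(x_i)\qquad\text{for all }i.
\]
For words given by SLPs this relation is in \NP: guess the positions in binary and apply Lemma~\ref{lem:cwp}. It has the following two properties.

(a) If $u$ is generated by one of the two grammars and $|u|\ge3$, then $u\leadsto u'$ for a test word $u'$ of that grammar. To see this, take a lowest node $A$ in a derivation tree whose yield is longer than $|u|/2$. Pass to its two children, and replace each child with a yield of length at least $2$ by its own children. This gives at most four variables $B_i$, with yields shorter than $|u|/2$. The rest of $u$ is shorter than $|u|/2$ as well. Replace these pieces by the words $u_{B_i}$ and $v_A$.

(b) If $u$ is a shortest word in $L'\setminus L$ and $u\leadsto u'$, then so is $u'$. Indeed, the words $x_i\ov{x_i'}$ lie in $L'$ and are shorter than $u$, so they lie in $L$. Hence $u'$ is conjugate to $u$ in $G$, and $|u'|\le|u|$.

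The algorithm checks that all words of length at most $2$ in $L'$ lie in $L$. For each test word $u'$ of $\Gram'$ with $|u'|\ge3$ it guesses a test word $u''$ of $\Gram$ and certifies $u'\leadsto u''$. If $L=L'$, this succeeds by (a). Conversely, suppose that it succeeds and that $L'\setminus L$ is non-empty. The shortest words in this set have length at least $3$. By (a) and (b), one of them is a test word $u'$ of $\Gram'$. By (b), the corresponding $u''$ is another. This is impossible, because $u''\in L$.
\end{proof}

\begin{theorem}\label{thm:np}
The following problem is in \NP:\\
\emph{Input:} a context-free grammar for the word problem of a group $G$ over a symmetric generating set $\Sigma$,\\
\emph{Compute} a model of $(G,\Sigma)$; in particular, a graph of finite groups with fundamental group $G$ whose vertex groups are succinct groups and whose edge groups are given by tables.
\end{theorem}
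\begin{proof}
Guess a premodel within the bound of Theorem~\ref{thm:main} and apply Proposition~\ref{prop:verify}.
\end{proof}

\section{Slide moves and the isomorphism problem}\label{sec:iso}

A graph of groups is \emph{reduced} if $G_y^y\ne G_{o(y)}$ for all edges $y$ which are not loops. Collapsing the offending edges one at a time reduces the output of Theorem~\ref{thm:np} in polynomial time.

Let $x$ and $y\notin\{x,\ov x\}$ be edges with origin $P$, and let $g^{-1}G_x^xg\le G_y^y$ for some $g\in G_P$. Define $\iota\colon G_x\to G_y$ by $g^{-1}a^xg=\iota(a)^y$. The \emph{slide} of $x$ along $y$ moves the origin of $x$ to $o(\ov y)$ and uses the new embedding $a\mapsto\iota(a)^{\ov y}$. Slides preserve the fundamental group. An \emph{isomorphism} of graphs of groups consists of isomorphisms of the graphs, the vertex groups and the edge groups which commute with the embeddings up to conjugation in the vertex groups \cite{bass}. As observed in \cite{sw}, the following is a consequence of \cite[Thm.~1.1]{forester} and \cite[Thm.~7.2]{gl}.

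\begin{theorem}[\cite{forester,gl}]\label{thm:slide}
Two reduced graphs of finite groups have isomorphic fundamental groups if and only if a sequence of slides turns the first into a graph of groups isomorphic to the second.
\end{theorem}

We show that this condition can be tested in deterministic quasipolynomial time. There are two obstacles: the vertex groups may have exponential order, and slides may produce exponentially many graphs of groups.

\paragraph*{Succinct vertex groups.}
The first obstacle is removed by linear algebra. No factorization of large numbers is needed.

\begin{lemma}\label{lem:succinct}
Let $U,U'$ be succinct groups with $|Q|,|Q'|\le N$ and $M,M'\le2^N$.
\begin{enumerate}
\item For a group $H$ of order at most $N$, the conjugacy classes of embeddings $H\to U$ can be listed in time $N^{\Oh(1+\log|H|)}$. Conjugacy of two embeddings is decidable in polynomial time.
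\item In time $N^{\Oh(\log N)}$ one can find an isomorphism $U\to U'$ if there is one. Every isomorphism has a description of polynomial size which can be checked and evaluated in polynomial time.
\item In the same time one can find automorphisms of $U$ which generate the action of $\Aut(U)$ on the conjugacy classes of embeddings of all groups of order at most $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $C=\Z/M\Z$. Systems of linear congruences are solved by Smith normal forms.

(i) The group $H$ has a generating set of size $j\le\log_2|H|$, so there are at most $N^j$ homomorphisms $H\to Q$. The lifts of one of them to $U$ are the solutions of a linear system over $C$. If there are any, their $C$-conjugacy classes correspond to $H^1(H,C)$. This is a subquotient of $C^j$ annihilated by $|H|$, so it has at most $N^j$ elements, which we can list. To test conjugacy in $U$, try all images of the conjugator in $Q$ and solve a linear system.

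(ii) Put $e=|Q||Q'|$. The $e$-th powers generate a characteristic subgroup of $U$ between $eC$ and $C$. Since $(i,q)^e$ depends affinely on $i$, this subgroup is generated by the $e$-th powers of the elements $(0,q)$ and $(1,q)$. Rewrite $U$ with this subgroup in the role of $C$, and do the same for $U'$. Now $Q$ and $Q'$ have order at most $N^3$, with all prime divisors at most $N$. We may assume that $M=M'$. The isomorphisms are the maps $(i,q)\mapsto(ui+c(q),\sigma q)$, where $\sigma\colon Q\to Q'$ is an isomorphism with $\lambda'\sigma=\lambda$, the number $u$ is a unit modulo $M$, and
\[
uf(q,q')+c(qq')=c(q)+\lambda(q)c(q')+f'(\sigma q,\sigma q')\qquad\text{for all }q,q'\in Q.
\]
Try all $N^{\Oh(\log N)}$ choices of $\sigma$. The system is linear in $(u,c)$. Write $M=M_0M_1$, where $M_0$ has only prime divisors at most $N$ and $M_1$ has none. Modulo $M_1$ there is a solution with $u=1$, because $H^2(Q,\Z/M_1\Z)=0$. Modulo each maximal prime power $p^a$ dividing $M_0$, the possible values of $u$ form the empty set or a residue class modulo some $p^b$. So we can choose a unit if there is one.

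(iii) Use this description with $U'=U$. For $\sigma=\mathrm{id}$ the possible units modulo $p^a$ are those congruent to $1$ modulo $p^b$. They are generated by the units of the form $1+jp^i$ with $0\le j<p$ and $b\le i<a$. Take the following automorphisms: one for each possible $\sigma$; one for each of these generators, with $\sigma=\mathrm{id}$ and $u\equiv1$ modulo $M/p^a$; and generators of the solutions with $\sigma=\mathrm{id}$ and $u=1$. Let $C_1\le C$ be the subgroup of order $M_1$. By the Chinese remainder theorem, every automorphism agrees on $U/C_1$ with a product of the chosen ones. If $|H|\le N$, then $H^1(H,C_1)=0$. So two embeddings $H\to U$ which agree modulo $C_1$ are conjugate.
\end{proof}

\paragraph*{Systems of links.}
We isolate the second obstacle in a combinatorial problem. Let a finite group $A$ act from the right on a finite set $X$. A \emph{link} is a pair $(x,y)\in X^2$, taken up to reversal and the diagonal action of $A$. A \emph{system} is a finite multiset $E$ of links. If $(x,y)$ and $(y,y')$ represent two different members, a \emph{slide} replaces the first by $(x,y')$. Systems are \emph{equivalent} if they are related by slides. The links of $E$ are the edges of a multigraph on the set of orbits $X/A$. Let $\sim_E$ be the equivalence relation on $X$ generated by all pairs representing members of $E$. Slides preserve $\sim_E$, the components of the multigraph and the number of links in each component. We can therefore treat the components separately.

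So fix an $A$-invariant equivalence relation $\sim$ on $X$ whose classes meet all orbits, and a number $r$. A system $E$ is \emph{complete} if ${\sim_E}={\sim}$ and $|E|=|X/A|-1+r$. A \emph{core} is a non-empty set $J$ of orbits together with a system $F$ on $\bigcup J$ which generates the restriction of $\sim$ and satisfies $|F|\le|J|-1+r$. Put $\mu=\lfloor\log_2|A|\rfloor$. Let $\cK$ be the graph whose vertices are the cores with $|J|+|F|\le24\mu+32$. Two of them are adjacent if they differ by a slide or if one contains the other.

The next proposition says that only logarithmically many links matter at any time. The starting point is the familiar fact that redundant entries of a generating tuple can be changed at will by Nielsen moves; see \cite{pak}.

\begin{proposition}\label{prop:core}
To every complete system $E$ one can assign a component $\cK(E)$ of $\cK$ such that $E$ and $E'$ are equivalent if and only if $\cK(E)=\cK(E')$. The assignment commutes with isomorphisms of $A$-sets. A vertex of $\cK(E)$ can be computed in time polynomial in $|A|+|X|+|E|$.
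\end{proposition}
\begin{proof}
\emph{From cores to systems.} Every core $(J,F)$ lies in a complete system: join each orbit outside $J$ to $\bigcup J$ by a link between equivalent points, and add links $(x,x)$ as needed. All complete systems containing $F$ are equivalent. Indeed, extend a spanning tree of $F$ to one of the whole system. By slides along this tree we join every orbit outside $J$ directly to $J$ by its tree link, and we move both ends of all other links into $\bigcup J$. An end in $\bigcup J$ of a link outside $F$ can then be slid along $F$ to any equivalent point of $\bigcup J$. Fix $x_0\in\bigcup J$, and fix a point $x\sim x_0$ in each orbit outside $J$. We arrive at the system consisting of $F$, the links $(x,x_0)$ and copies of $(x_0,x_0)$. It follows that each component of $\cK$ determines one equivalence class of complete systems.

\emph{From systems to cores.} A \emph{frame} of a complete system $E$ is a spanning tree $\theta\sse E$ together with a point $x_i$ in each orbit $i$, such that every link of $\theta$ has the form $(x_i,x_j)$. Every spanning tree belongs to a frame. Consider a pair $(J,K)$, where $J$ is a non-empty set of orbits and $K\sse E\setminus\theta$ has all its ends in $J$. Let $F(J,K)$ consist of $K$ and any tree on the points $x_i$ with $i\in J$. All such trees are equivalent, since they can be slid to the same star. For the same reason, $E$ is equivalent to a system containing $F(J,K)$.

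Write each $f\in K$ as $(x_i,x_jg_f)$. Let $A(J,K)$ be generated by these elements $g_f$ and by the stabilizers of the points $x_i$ with $i\in J$. The class of these points under the relation generated by $F(J,K)$ is $\bigcup_{i\in J}x_iA(J,K)$: each generator preserves the class, and no pair representing a link leaves the union. Call $(J,K)$ \emph{full} if $A(J,K)=A(X/A,E\setminus\theta)$. Then $(J,F(J,K))$ is a core.

A pair containing a full pair is full. A strictly increasing chain of subgroups of $A$ has at most $\mu$ steps. So we find a full pair with $|J|+|K|\le3\mu+1$ by greedily adding an orbit, or a link with its ends. Call a pair \emph{short} if $|J|+|K|\le6\mu+8$. The cores of two short full pairs are connected in $\cK$ through the core of their union. Thus a frame determines a component of $\cK$, and this component determines the equivalence class of $E$. It remains to show that the component is independent of the frame and is not changed by slides.

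\emph{Change of frame.} Translating all $x_i$ by one element of $A$ changes no core. Apart from this, any two frames are connected by steps of the following kind: remove a link $e$ from $\theta$, translate the points in one of the two resulting subtrees, and reconnect the subtrees by a link $e'\in E$, possibly $e$ itself. Indeed, any two spanning trees are connected by exchanges, and two frames with the same tree can be made equal link by link, starting from a root.

For such a step, take a full pair of size at most $3\mu+1$ for each of the two frames. Let $J$ consist of their orbits and the ends of $e$ and $e'$. Let $K$ consist of their links and $e,e'$. Then $(J,K\setminus\{e\})$ is short and full for the first frame, and $(J,K\setminus\{e'\})$ for the second. For both pairs we may take as core the system made of $K$ and of one tree on each of the two sides of $J$. Hence the two frames determine the same component.

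\emph{Slides.} Let $E'$ arise by sliding $e$ along $f$. Choose a frame of $E$ with $f\in\theta$, unless $f$ is a loop of the multigraph. If $e\notin\theta$, it is also a frame of $E'$. If $e\in\theta$, then both ends of $f$ lie in one subtree of $\theta\setminus\{e\}$. So the slid link still joins the two subtrees, and translating one of them gives a frame of $E'$. Identify $e$ with the slid link. As before, there is a short pair $(J,K)$ which is full for both frames, such that $J$ contains the ends of $e$ and $f$, and $K$ contains $\{e,f\}\setminus\theta$. Choose the tree on $J$ so that it contains $\{e,f\}\cap\theta$ and, if $e\in\theta$, has no other link between the two sides of $e$. Then the two cores differ by the slide of $e$ along $f$.
\end{proof}

\begin{proposition}\label{prop:qp}
Let $\cG$ and $\cG'$ be reduced graphs of groups with succinct vertex groups and with edge groups given by tables. One can decide in deterministic quasipolynomial time whether $\pi_1(\cG)\cong\pi_1(\cG')$. If the orders of the edge groups are bounded by a constant, the problem is in \NP.
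\end{proposition}
\begin{proof}
Let $N$ be the size of the input. Slides do not change the vertex groups. By Theorem~\ref{thm:slide} and Lemma~\ref{lem:succinct}(ii) we may therefore assume that $\cG$ and $\cG'$ have the same vertices and vertex groups. Fix one group $H$ for each isomorphism type of edge group in $\cG$ or $\cG'$, and identify the edge groups with these groups. This takes time $N^{\Oh(\log N)}$.

Let $\Omega_H$ be the set of pairs consisting of a vertex $P$ and a conjugacy class of embeddings $H\to G_P$. By Lemma~\ref{lem:succinct}(i) we can list it in time $N^{\Oh(\log N)}$. Composition with an embedding $\iota\colon H\to H'$ gives a map $\Omega_{H'}\to\Omega_H$, written $\omega\mapsto\omega\iota$. In particular, $\Aut(H)$ acts on $\Omega_H$. Up to isomorphisms which are the identity on the vertex groups, a graph of groups is just a system of links on each $\Omega_H$. The slide of an edge $(\omega_0,\omega\iota)$ with group $H$ along another edge $(\omega,\omega')$ with group $H'$ produces $(\omega_0,\omega'\iota)$.

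Let $\approx_H$ be the equivalence relation on $\Omega_H$ generated by the pairs $(\omega\iota,\omega'\iota)$, for all edges $(\omega,\omega')$ whose group $H'$ has larger order than $H$ and all embeddings $\iota\colon H\to H'$. It is $\Aut(H)$-invariant. Slides do not change it: if the moved edge contributes pairs, then so does the edge along which it moves, and the latter pairs connect the old ends to the new ones. Let $E_H$ be the system on $\Omega_H/{\approx_H}$ given by the edges with group $H$. Slides of these edges along edges with larger groups leave $E_H$ unchanged, and they allow us to replace an end by any $\approx_H$-equivalent one. Slides along edges with the same group induce the slides of $E_H$. Hence two graphs of groups on our vertex groups are related by slides if and only if, for every $H$, they have the same relation $\approx_H$ and equivalent systems $E_H$.

We record these data as a coloring of tuples. For each $H$ put $\mu=\lfloor\log_2|\Aut(H)|\rfloor\le\log_2^2N$. Color a pair in $\Omega_H^2$ according to whether it lies in $\approx_H$ and whether its image lies in $\sim_{E_H}$. Color an element of $\Omega_H$ by the number of links in its component of the multigraph of $E_H$. Finally, for $j+l\le24\mu+32$, a tuple in $\Omega_H^j\times(\Omega_H^2)^l$ names $j$ orbits and $l$ links. Color it according to whether they form a vertex of $\cK(E)$ for some component $E$ of $E_H$. The disjoint union of these sets of tuples has size $N^{\Oh(\log^3N)}$. The coloring is computed in time $N^{\Oh(\log^3N)}$ by searching the graphs $\cK$. By Proposition~\ref{prop:core}, two graphs of groups on our vertex groups are related by slides exactly when their colorings are equal.

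Let $\mathcal A$ be the group whose elements are permutations $\sigma$ of the vertices together with isomorphisms $G_P\to G_{\sigma P}$. It acts on the tuples, and the coloring depends equivariantly on the graph of groups. By Theorem~\ref{thm:slide}, $\pi_1(\cG)\cong\pi_1(\cG')$ if and only if some element of $\mathcal A$ maps one coloring to the other. The action of $\mathcal A$ is generated by the automorphisms from Lemma~\ref{lem:succinct}(iii) and by swaps of isomorphic vertex groups. We have thus obtained an instance of \emph{string isomorphism}: given generators of a permutation group and two colorings of its domain, decide whether some group element maps one coloring to the other. Babai's algorithm \cite{babai,hbd} solves it in time quasipolynomial in the size of the instance, and hence in $N$.

If the edge groups have bounded order, the colorings are computed in polynomial time. We then guess the bijection of the vertices and the isomorphisms of the vertex groups, and compare the colorings.
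\end{proof}

\begin{theorem}\label{thm:iso}
The isomorphism problem for groups given by context-free grammars for their word problems over symmetric generating sets is in $\NQP\cap\mathsf{co}\NQP$. For every constant $c$, it is in \NP\ for fundamental groups of graphs of finite groups with edge groups of order at most $c$. In particular, it is in \NP\ for plain groups.
\end{theorem}
\begin{proof}
Compute both graphs of groups by Theorem~\ref{thm:np}, reduce them, and apply Proposition~\ref{prop:qp}. Some computation passes the first step, and every computation which does so finds the correct answer. Hence both answers can be recognized.

If a group has a decomposition with edge groups of order at most $c$, then it has a reduced one. By Theorem~\ref{thm:slide}, all its reduced decompositions have the same edge groups, so the second part of Proposition~\ref{prop:qp} applies. Plain groups are the case $c=1$.
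\end{proof}

\section{Conclusion and open questions}

Grammars, tree decompositions and graphs of finite groups describe virtually free groups with the same efficiency, up to a polynomial and the binary encoding of long cycles. The doubly exponential cost of the earlier algorithms therefore disappears. We do not know the answers to the following questions.
\begin{itemize}
\item Can a model be computed from a grammar in deterministic polynomial time? Theorem~\ref{thm:np} is the only non-deterministic step in the general isomorphism test, so this would put the problem in deterministic quasipolynomial time.
\item Is the isomorphism problem in \NP\ without a bound on the edge groups?
\item Does Theorem~\ref{thm:np} have an analogue for monoid generating sets which are not symmetric?
\item What are the best exponents in Theorem~\ref{thm:main}? We have made no attempt to optimize them.
\end{itemize}

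\end{document}
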